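\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

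\title{An Exact Criterion for Limited-Range Multilinear Off-Diagonal Extrapolation and Sharp Mixed-Norm Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rubio de Francia extrapolation is characterized over $\sigma$-finite measure spaces with an arbitrary basis of sets.
Weighted bounds for multilinear forms extrapolate to a consistent tuple of quasi-normed function spaces if and only if the averages over the basis satisfy one sequence-valued inequality.
Its constant is, up to a fixed factor, the optimal extrapolation bound.
Genuinely multilinear weight classes and the limited-range, off-diagonal and two-weight settings are covered, with exponents in $(0,\infty]$.
No maximal operator is assumed to be bounded.
In addition, the optimal powers of the weight characteristics are found for extrapolation to mixed-norm Lebesgue spaces over $\R^d$.
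\end{abstract}

\section{Introduction}

This article determines when, and with which bound, weighted $L^p$ estimates extrapolate.
The subject goes back to Rubio de Francia \cite{Rub84}, see also \cite{GaR85}.
Off-diagonal and limited-range versions of his theorem are due to Harboure, Mac\'ias and Segovia \cite{HMS88} and to Auscher and Martell \cite{AuM07}.
For multilinear operators there are two kinds of weight classes.
In the product classes of \cite{GrM04,CrM18}, each weight satisfies a condition of its own.
In the genuinely multilinear classes introduced in \cite{LOPTT09}, only a joint condition is imposed.
For the latter, extrapolation between Lebesgue spaces over $\R^d$ was obtained in \cite{LMO20,Nie19,LMMOV21}.

Three papers are closest to ours.
Nieraeth \cite{Nie23} extrapolates from product classes to quasi-Banach function spaces under convexity and concavity assumptions, and poses the multilinear classes as an open problem.
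Sauer \cite{Sau25} treats product classes over a general basis in the off-diagonal two-weight setting, with all exponents in $(0,\infty]$.
He decouples the exponents of the weight classes from those of the Lebesgue spaces and gives explicit bounds for mixed norms.
Cao \cite{Cao26} recently solved Nieraeth's problem for Banach function spaces over $\R^d$ with the basis of cubes, in the diagonal one-weight case.
In all three papers the boundedness of a maximal operator is a hypothesis, and its norm enters the conclusion.
We obtain the following.
\begin{enumerate}
\item We replace the maximal operator by an averaging constant $\fA$, whose finiteness is sufficient for extrapolation (Theorem \ref{thm:main}).
It is also necessary: always for forms, and in the diagonal case for operators.
The basis is arbitrary, the weight classes are genuinely multilinear, and the target spaces need only satisfy a consistency condition.
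Up to constant factors this contains \cite[Theorem 2.6]{Sau25} and \cite[Theorem 1.1]{Cao26}.
It also applies where the relevant maximal operator is unbounded (Example \ref{ex:max}).
\item A weighted bound $\phi([\vec w])$ extrapolates to the bound $C\phi(C\fA)$, and $\fA$ cannot be replaced by a quantity of smaller order.
Thus sharp extrapolation is possible in general function spaces.
For cubes, $\fA$ is at most a multiple of the maximal operator norm used in \cite{Cao26}, and it can be much smaller (Section \ref{sec:max}).
\item For mixed-norm spaces over $\R^d$ we find the optimal power of each weight characteristic (Theorem \ref{thm:mixed}).
The powers in \cite[Remark 3.5]{Sau25} are products of ratios of exponents and can grow exponentially with the number of variables.
The optimal powers are maxima of single ratios.
\end{enumerate}

Throughout, $(\Omega,\mu)$ is a $\sigma$-finite measure space.
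A \emph{basis} is any nonempty family $\calu$ of measurable sets of finite positive measure.
A \emph{weight} is a function in $L^0(\Omega)$ that is positive almost everywhere.
For $p\in(0,\infty]$ we write
\[
\|f\|_{L^p_w}:=\|fw\|_p,\qquad \av{f}_{p,U}:=\mu(U)^{-1/p}\|f\|_{L^p(U)},\qquad \av f_U:=\av f_{1,U}.
\]
As in \cite{Sau25}, we set $[w,\tilde w]_{(s,t)}:=\sup_{U\in\calu}\av{w}_{s,U}\av{\tilde w^{-1}}_{t,U}$ and $[w]_p:=[w,w]_{(p,p')}$.
If $\calu$ is countable, the maximal operator is $\calm f:=\sup_{U\in\calu}\av f_U\one_U$.

We first state the linear full-range case.
It follows from Theorem \ref{thm:main}, see Remark \ref{rem:settings}\ref{it:diag}.

\begin{theorem}\label{thm:lin}
Let $p\in[1,\infty]$, and let $X$ be a Banach function space over $\Omega$ with the Fatou property.
Let $\fA_p(X)\in(0,\infty]$ be the least constant such that
\[
\big\|\,\|(\av{f_k}_{U_k}\one_{U_k})_k\|_{\ell^p}\big\|_X\le \fA_p(X)\,\big\|\,\|(f_k)_k\|_{\ell^p}\big\|_X
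\]
for all finite sequences $U_k\in\calu$ and $f_k\in X$.
For an increasing function $\phi\ge0$, consider pairs $f\in X$, $g\in L^0(\Omega)$ with
\begin{equation}\label{eq:pair}
\|g\|_{L^p_w}\le\phi([w]_p)\|f\|_{L^p_w}\qquad\text{whenever $[w]_p<\infty$ and $f\in L^p_w$.}
\end{equation}
\begin{enumerate}
\item If $\fA_p(X)<\infty$, then \eqref{eq:pair} implies $\|g\|_X\le C\phi(C\fA_p(X))\|f\|_X$ with an absolute constant $C$.
\item If \eqref{eq:pair} with $\phi(x)=x$ always implies $\|g\|_X\le K\|f\|_X$, then $\fA_p(X)\le K$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By Proposition \ref{prop:basic}\ref{it:maxgen} we have $\fA_p(X)\le\|\calm\|_{X\to X}^{1/p'}\|\calm\|_{X'\to X'}^{1/p}$.
The right-hand side is the quantity that appears in \cite[Theorem A]{Nie23}.
\item The link between sequence-valued and weighted inequalities is due to Maurey \cite{Mau74} and Rubio de Francia, see \cite[Chapter VI]{GaR85}.
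In its classical form it needs convexity or concavity of $X$.
For $p=2$ and order-continuous $X$, Kalton, Lorist and Weis \cite[Section 2.3]{KLW23} removed this assumption, and that case of Theorem \ref{thm:lin} follows from their result.
Nieraeth \cite[Theorem A]{Nie24} used it to relate $\fA_2(X)$ to the maximal operator on $\R^d$.
Rutsky \cite{Rut14} constructed weights on lattices by fixed point theorems.
\item Our proof combines a classical separation argument (Lemma \ref{lem:sep}) with a new iteration (Lemma \ref{lem:key}).
Each step produces weights in the right class, but with the wrong product.
The errors telescope, so they vanish in a limit of geometric means.
This is the averaging device of the Markov--Kakutani theorem, applied to logarithms of weights.
\end{enumerate}
\end{remark}

Section \ref{sec:main} contains the criterion and two examples.
In Section \ref{sec:max} we compare it with the multilinear maximal operator over cubes.
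Section \ref{sec:mixed} is devoted to mixed norms.

\section{Exact Limited-Range Multilinear Off-Diagonal Extrapolation}\label{sec:main}

We use the symmetric notation of \cite{Nie19}, in which an $m$-linear operator corresponds to $n=m+1$ indices, the last one being used for duality.
Fix $n\ge2$, $J:=\{1,\dots,n\}$ and $\vec p,\vec t\in(0,\infty]^n$, and put
\[
\frac1\rho:=\sum_{j\in J}\frac1{p_j},\qquad \frac1{r_j}:=\frac1{p_j}+\frac1{t_j}.
\]
We only assume $\rho<\infty$.
For a tuple of weights $\vec w$ and a weight $v$ we set
\[
[\vec w]_{\vec t}:=\sup_{U\in\calu}\prod_{j\in J}\av{w_j^{-1}}_{t_j,U},\qquad
W_v:=\Big\{\vec w:\ \prod_{j\in J}w_j=v,\ [\vec w]_{\vec t}<\infty\Big\}.
\]
The one-weight theory is the case $v=1$.

A \emph{function space} is a quasi-normed subspace $X\subseteq L^0(\Omega)$ such that $f\in X$ and $|g|\le|f|$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$.
Neither completeness nor the Fatou property is required.
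For $\alpha>0$, the space $X^\alpha$ has the quasi-norm $\||f|^{1/\alpha}\|_X^\alpha$.

\begin{definition}\label{def:cons}
A tuple $\vec X=(X_1,\dots,X_n)$ of function spaces is \emph{consistent} with $(\rho,v)$ if $X_1\cdots X_n=L^\rho_v$.
Precisely, we require a number $c\ge1$ such that:
\begin{enumerate}
\item $\|f+g\|_{X_j}\le c(\|f\|_{X_j}+\|g\|_{X_j})$ for all $j$ and $f,g\in X_j$;
\item $\|f_1\cdots f_n\|_{L^\rho_v}\le c\prod_j\|f_j\|_{X_j}$ for all $f_j\in X_j$;
\item every $g\ge0$ with $\|g\|_{L^\rho_v}\le1$ is a product $g_1\cdots g_n$ with $g_j\ge0$ and $\|g_j\|_{X_j}\le c$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{test family} consists of finitely many sets $U_k\in\calu$, repetitions allowed, and functions $0\le f_{jk}\in X_j$.
With $0\cdot\infty=0$, we associate to it
\[
\Lambda:=\Big(\sum_k\mu(U_k)\prod_{j\in J}\av{f_{jk}}_{r_j,U_k}^\rho\Big)^{1/\rho},\qquad F_j:=\|(f_{jk})_k\|_{\ell^{p_j}}.
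\]
The \emph{averaging constant} $\fA=\fA_{\vec p,\vec t}(\vec X)\in[0,\infty]$ is the least constant such that $\Lambda\le\fA\prod_j\|F_j\|_{X_j}$ for all test families.
\end{definition}

By monotone convergence it suffices to test with bounded functions.
If $p_j<\infty$, put $\theta_{jk}:=(f_{jk}/F_j)^{p_j}\one_{\{F_j>0\}}$, so that $\sum_k\theta_{jk}\le1$.
For $r_j<\infty$, H\"older's inequality gives
\begin{equation}\label{eq:theta}
\av{f_{jk}}_{r_j,U}\le\av{F_j^{r_j}\theta_{jk}}_U^{1/p_j}\av{F_j^{r_j}}_U^{1/t_j}.
\end{equation}
Here and below, a factor with exponent zero is omitted.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item\label{it:scale} Let $\alpha>0$.
Replace all spaces and weights by their $\alpha$-th powers, and divide all exponents by $\alpha$.
Then $\fA$ and $[\vec w]_{\vec t}$ are raised to the power $\alpha$.
Consistency is preserved, with a constant depending only on $c$ and $\alpha$.
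\item\label{it:easy} For every test family and every $\vec w\in W_v$ we have $\Lambda\le[\vec w]_{\vec t}\prod_j\|F_jw_j\|_{p_j}$.
\item\label{it:geo} Let $(\vec u_k)_k$ be a sequence of tuples of weights.
Suppose that a tuple of weights $\vec w$ is an almost everywhere limit of finite geometric means $(\prod_ku_{jk}^{\gamma_k})_{j\in J}$, where $\gamma_k\ge0$ and $\sum_k\gamma_k=1$.
Then $[\vec w]_{\vec t}\le\sup_k[\vec u_k]_{\vec t}$, and $\|fw_j\|_{p_j}\le\sup_k\|fu_{jk}\|_{p_j}$ for all $f$ and $j$.
\item\label{it:maxgen} Let $\calu$ be countable and $\rho=r_1=\dots=r_n=1$.
Then $\fA\le\prod_i\fM_i^{1/p_i}$, where $\fM_i$ is the least constant in
\[
\int_\Omega|F_i|\sup_{U\in\calu}\one_U\prod_{j\ne i}\av{F_j}_U\dd\mu\le\fM_i\prod_{j\in J}\|F_j\|_{X_j}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{it:scale} is immediate from the definitions.
By H\"older's inequality,
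\begin{equation}\label{eq:holder}
\mu(U)^{1/p_j}\av{f}_{r_j,U}\le\|fw_j\|_{p_j}\av{w_j^{-1}}_{t_j,U}.
\end{equation}
Hence $\mu(U_k)^{1/\rho}\prod_j\av{f_{jk}}_{r_j,U_k}\le[\vec w]_{\vec t}\prod_j\|f_{jk}w_j\|_{p_j}$.
Taking the $\ell^\rho$-norm in $k$ and using H\"older and Fubini gives \ref{it:easy}.
The bounds in \ref{it:geo} hold for each geometric mean by H\"older's inequality, and they pass to the limit by Fatou's lemma.
In the situation of \ref{it:maxgen} we have $1/t_j=\sum_{i\ne j}1/p_i$, so \eqref{eq:theta} yields
\[
\mu(U_k)\prod_j\av{f_{jk}}_{U_k}\le\prod_i\Big(\int_{U_k}F_i\theta_{ik}\dd\mu\,\prod_{j\ne i}\av{F_j}_{U_k}\Big)^{1/p_i}.
\]
Now sum over $k$, using H\"older's inequality and $\sum_k\theta_{ik}\le1$.
\end{proof}

The next lemma produces weights with the right characteristic, without control of their product.

\begin{lemma}\label{lem:sep}
Let $\rho=1$ and $\fA<\infty$, and let $R_j\in X_j$ be weights.
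Then there is $\nu\ge0$ with $\int\nu\dd\mu\le1$ such that every weight $\omega\ge\nu$ satisfies
\[
\big[(\omega^{1/p_j}/R_j)_{j\in J}\big]_{\vec t}\le n\,\fA\prod_{j\in J}\|R_j\|_{X_j}.
\]
\end{lemma}

\begin{proof}
Put $A:=\fA\prod_j\|R_j\|_{X_j}$ and $J_0:=\{j:p_j<\infty\}$.
For $U\in\calu$ and nonnegative measurable functions $\theta=(\theta_j)_{j\in J_0}$ let
\[
L(U,\theta):=\mu(U)\prod_{j\in J_0}\av{R_j\theta_j^{1/p_j}}_{r_j,U}\prod_{j\notin J_0}\av{R_j}_{r_j,U}.
\]
This is homogeneous of degree one in $\theta$, since $\sum_j1/p_j=1$.
Consider finitely many $U_k$ and bounded $\theta_k=(\theta_{jk})_{j\in J_0}$.
Testing with $f_{jk}=R_j\theta_{jk}^{1/p_j}$ for $j\in J_0$ and $f_{jk}=R_j$ otherwise, we get
\[
\sum_kL(U_k,\theta_k)\le A\prod_{j\in J_0}\Big\|\sum_k\theta_{jk}\Big\|_\infty^{1/p_j}\le A\Big\|\sum_k\sum_{j\in J_0}\theta_{jk}\Big\|_\infty.
\]
The finite sums of functions $L(U,\theta)\one_\Omega-A\sum_j\theta_j$, with $\theta$ bounded, form a convex cone in the real space $L^\infty(\Omega)$.
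By the last inequality, this cone misses the open convex cone of functions with positive essential infimum.
The Hahn--Banach theorem gives a positive functional $\Psi$ on $L^\infty(\Omega)$ with $\Psi(\one_\Omega)=1$ and
\begin{equation}\label{eq:sep}
L(U,\theta)\le A\sum_{j\in J_0}\Psi(\theta_j)\qquad\text{for all $U\in\calu$ and bounded $\theta$.}
\end{equation}

By the Yosida--Hewitt decomposition \cite{YoH52}, $\Psi(g)=\int g\nu\dd\mu+\Psi_s(g)$, where $\nu\ge0$, the functional $\Psi_s$ is positive, and $\Psi_s(\one_{E_N})=0$ for some sets $E_N$ that increase to $\Omega$ up to a null set.
In particular $\int\nu\dd\mu\le1$.
Apply \eqref{eq:sep} to $\min\{\theta_j,N\}\one_{E_N}$ and let $N\to\infty$.
This gives $L(U,\theta)\le A\sum_j\int\theta_j\nu\dd\mu$ for all nonnegative measurable $\theta$.

Now let $\omega\ge\nu$ be a weight and $u_j:=\omega^{1/p_j}/R_j$.
Choose $\theta_j=g_j^{p_j}/\omega$ with $g_j\ge0$ and $\|g_j\|_{p_j}\le1$.
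Since $r_j=t_j$ for $j\notin J_0$, we obtain
\[
\mu(U)\prod_{j\in J_0}\av{g_j/u_j}_{r_j,U}\prod_{j\notin J_0}\av{u_j^{-1}}_{t_j,U}\le nA.
\]
By the converse of H\"older's inequality, the supremum of $\av{g_j/u_j}_{r_j,U}$ over $g_j$ equals $\mu(U)^{-1/p_j}\av{u_j^{-1}}_{t_j,U}$.
Hence $[\vec u]_{\vec t}\le nA$.
\end{proof}

We come to the central construction, which takes the place of the Rubio de Francia algorithm.

\begin{lemma}\label{lem:key}
Let $\vec X$ be consistent with $(\rho,v)$, and let $\fA<\infty$.
Then for all $f_j\in X_j$ there is $\vec w\in W_v$ with
\[
[\vec w]_{\vec t}\le C\fA\qquad\text{and}\qquad\|f_j\|_{L^{p_j}_{w_j}}\le C\|f_j\|_{X_j}\quad(j\in J),
\]
where $C$ depends only on $n$, $\rho$ and $c$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:basic}\ref{it:scale} we may assume $\rho=1$.
Factoring a positive function in $L^1_v$, we find weights $e_j$ with $\|e_j\|_{X_j}\le c$.
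Replace $f_j$ by $e_j+|f_j|/\|f_j\|_{X_j}$, or by $e_j$ if $f_j=0$.
Then $f_j>0$ and $\|f_j\|_{X_j}\le2c^2$, and it suffices to achieve $[\vec w]_{\vec t}\le C\fA$ and $\|f_jw_j\|_{p_j}\le C$.

We define $R_{jk}\ge f_j$ recursively, starting with $R_{j0}:=f_j$.
Given $(R_{jk})_{j\in J}$, let $\nu_k$ be the function from Lemma \ref{lem:sep}.
Factor $\nu_k/v=\prod_jg_{jk}$ with $g_{jk}\ge0$ and $\|g_{jk}\|_{X_j}\le c$, and set $R_{j,k+1}:=f_j+g_{jk}$.
Then $\|R_{jk}\|_{X_j}\le3c^3$ for all $j$ and $k$.
The weights $\omega_k:=v\prod_jR_{jk}$ satisfy
\[
\omega_{k+1}\ge\nu_k,\qquad\int\omega_k\dd\mu\le C_1:=c(3c^3)^n.
\]
Put $u_{jk}:=\omega_{k+1}^{1/p_j}/R_{jk}$.
Lemma \ref{lem:sep} and $f_j\le R_{jk}$ give
\begin{equation}\label{eq:uk}
[\vec u_k]_{\vec t}\le nC_1\fA,\qquad\|f_ju_{jk}\|_{p_j}\le C_1.
\end{equation}
It remains to correct the product $\prod_ju_{jk}=v\,\omega_{k+1}/\omega_k$.

Let $a_{jk}:=\log(R_{jk}/f_j)\ge0$ and $b_k:=\sum_ja_{jk}=\log(\omega_k/\omega_0)$.
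Then
\[
\int b_k^2\,\omega_0\dd\mu\le2\int e^{b_k}\omega_0\dd\mu\le2C_1.
\]
So the sequence $z_k:=(a_{1k},\dots,a_{nk},b_{k+1})$ is bounded in the Hilbert space $L^2(\omega_0\dd\mu)^{n+1}$.
A subsequence of the means $\frac1N\sum_{k=0}^{N-1}z_k$ converges weakly to some $(a_1,\dots,a_n,b)$.
The last component of the $N$-th mean exceeds the sum of the others by $b_N/N$, which tends to zero in norm.
Hence $b=\sum_ja_j$, and the weights
\[
w_j:=\frac{(\omega_0e^b)^{1/p_j}}{f_je^{a_j}}
\]
satisfy $\prod_jw_j=\omega_0/\prod_jf_j=v$.
By Mazur's lemma, a sequence of convex combinations of the $z_k$ converges to $(a_1,\dots,a_n,b)$ in norm, and a subsequence converges almost everywhere.
The corresponding geometric means of the $\vec u_k$ converge almost everywhere to $\vec w$.
By Proposition \ref{prop:basic}\ref{it:geo}, $\vec w$ inherits the bounds \eqref{eq:uk}.
\end{proof}

For operators we use the formulation by maps from \cite{Nie23,Sau25}.
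Let $m:=n-1$ and $q\in(0,\infty]$.
The target space $Y$ is defined by duality with $X_n$:
\begin{equation}\label{eq:Y}
\|g\|_Y:=\sup_{\|h\|_{X_n}\le1}\|gh\|_\lambda,\qquad\frac1\lambda:=\frac1q+\frac1{p_n}.
\end{equation}
For $\vec w\in W_v$, the weight on the output is $w_n^{-1}=v^{-1}w_1\cdots w_m$.
We speak of the \emph{diagonal case} if $1/q=\sum_{j\le m}1/p_j$ and $t_n\ge q$.

\begin{theorem}\label{thm:main}
Let $\vec X$ be consistent with $(\rho,v)$, and let $\fA=\fA_{\vec p,\vec t}(\vec X)$.
There is a constant $C$, depending only on $n$, $\rho$ and $c$, such that the following holds for all increasing $\phi:[0,\infty)\to[0,\infty)$.
\begin{enumerate}
\item\label{it:form} (Forms.) Let $\fA<\infty$, $f_j\in X_j$ and $B\ge0$.
Suppose that $B\le\phi([\vec w]_{\vec t})\prod_{j\in J}\|f_j\|_{L^{p_j}_{w_j}}$ for all $\vec w\in W_v$ for which these norms are finite.
Then
\[
B\le C\phi(C\fA)\prod_{j\in J}\|f_j\|_{X_j}.
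\]
\item\label{it:map} (Operators.) Let $\fA<\infty$.
For $j\le m$ let $V_j$ be a set and $S_j:V_j\to L^0(\Omega)$ a map.
Suppose that, for all $\vec w\in W_v$ and $\vec f\in\prod_{j\le m}S_j^{-1}(L^{p_j}_{w_j})$, a map $T$ is defined at $\vec f$ and satisfies
\[
\|T\vec f\|_{L^q_{1/w_n}}\le\phi([\vec w]_{\vec t})\prod_{j\le m}\|S_jf_j\|_{L^{p_j}_{w_j}}.
\]
Then $T$ is defined at every $\vec f\in\prod_{j\le m}S_j^{-1}(X_j)$, and
\[
\|T\vec f\|_Y\le C\phi(C\fA)\prod_{j\le m}\|S_jf_j\|_{X_j}.
\]
\item\label{it:conv} (Necessity and sharpness.) Do not assume $\fA<\infty$.
If the implication in \ref{it:form} holds for $\phi(x)=x$ with a number $K$ in place of $C\phi(C\fA)$, then $\fA\le K$.
In the diagonal case, the same is true for the implication in \ref{it:map}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{it:form} follows by inserting the weights from Lemma \ref{lem:key}.
For \ref{it:map}, let $h\in X_n$ and apply the lemma to $(S_1f_1,\dots,S_mf_m,h)$.
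With the resulting $\vec w$ we have $S_jf_j\in L^{p_j}_{w_j}$, so $T\vec f$ is defined, and
\[
\|h\,T\vec f\|_\lambda\le\|T\vec f\|_{L^q_{1/w_n}}\|h\|_{L^{p_n}_{w_n}}\le C\phi(C\fA)\|h\|_{X_n}\prod_{j\le m}\|S_jf_j\|_{X_j}.
\]

For \ref{it:conv}, take a test family of bounded functions.
By Proposition \ref{prop:basic}\ref{it:easy}, the hypothesis of \ref{it:form} holds for $B=\Lambda$ and the functions $F_j$.
This proves the first assertion.

In the diagonal case we have $\lambda=\rho$.
Put $1/\sigma:=1/q-1/t_n\ge0$, so that $1/\rho=1/\sigma+1/r_n$.
Given $\varepsilon\in(0,1)$, choose $e_k\ge0$ supported in $U_k$ with
\[
\av{e_k}_{\sigma,U_k}\le1,\qquad\av{e_kf_{nk}}_{\rho,U_k}\ge(1-\varepsilon)\av{f_{nk}}_{r_n,U_k}.
\]
Let $G:=\|(e_k\prod_{j\le m}\av{f_{jk}}_{r_j,U_k})_k\|_{\ell^q}$.
For $\vec w\in W_v$ we have $\|e_k/w_n\|_q\le\mu(U_k)^{1/q}\av{w_n^{-1}}_{t_n,U_k}$.
Together with \eqref{eq:holder} this gives
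\[
\|G/w_n\|_q\le[\vec w]_{\vec t}\,\Big\|\Big(\prod_{j\le m}\|f_{jk}w_j\|_{p_j}\Big)_k\Big\|_{\ell^q}\le[\vec w]_{\vec t}\prod_{j\le m}\|F_jw_j\|_{p_j}.
\]
So the hypothesis of \ref{it:map} holds for $V_j=\{F_j\}$, the inclusions $S_j$, and the constant map $T=G$.
Finally, H\"older's inequality in $k$ yields
\[
(1-\varepsilon)\Lambda\le\|GF_n\|_\rho\le\|G\|_Y\|F_n\|_{X_n}\le K\prod_{j\in J}\|F_j\|_{X_j}.\qedhere
\]
\end{proof}

For product classes, we apply Lemma \ref{lem:key} with $n=2$ to each entry separately.

\begin{corollary}\label{cor:prod}
Let $q\in(0,\infty]$.
For $j=1,\dots,m$ let $p_j,u_j,s_j,t_j\in(0,\infty]$ with $1/\rho_j:=1/p_j+1/u_j>0$.
Let $(X_j,Z_j)$ be consistent with $(\rho_j,v_j)$, and suppose that $\fA_j:=\fA_{(p_j,u_j),(t_j,s_j)}(X_j,Z_j)<\infty$.
Assume that
\[
\|T\vec f\|_{L^q_{w_1\cdots w_m}}\le\phi\big(([w_j,v_jw_j]_{(s_j,t_j)})_{j\le m}\big)\prod_{j\le m}\|S_jf_j\|_{L^{p_j}_{v_jw_j}}
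\]
whenever these characteristics and the norms on the right are finite, where $\phi\ge0$ is increasing in each variable.
Then, with $1/\lambda:=1/q+\sum_j1/u_j$,
\[
\|h_1\cdots h_m\,T\vec f\|_\lambda\le C\phi(C\fA_1,\dots,C\fA_m)\prod_{j\le m}\|S_jf_j\|_{X_j}\|h_j\|_{Z_j}
\]
for all $f_j\in S_j^{-1}(X_j)$ and $h_j\in Z_j$.
Here $C$ depends only on $m$, the $\rho_j$ and the consistency constants.
\end{corollary}

\begin{proof}
Lemma \ref{lem:key}, applied to $(S_jf_j,h_j)$, gives a pair of weights with product $v_j$.
Write it as $(v_jw_j,w_j^{-1})$.
Its characteristic is $[w_j,v_jw_j]_{(s_j,t_j)}$, and H\"older's inequality concludes the proof as before.
\end{proof}

\begin{remark}\label{rem:settings}
\begin{enumerate}
\item\label{it:diag} Let $v=1$, $1/q=\sum_{j\le m}1/p_j$ and $1/t_n=1/q-1/s$ with $s\ge q$.
Then $W_1$ is the class $A_{\vec p,(\vec r,s)}$ of \cite{LMO20,Nie19}, and we are in the diagonal case.
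Let $Z=X_1\cdots X_m$.
Suppose that $Z^\rho$ is a Banach function space with the Fatou property for some finite $\rho\le q$, and put
\[
\frac1{p_n}:=\frac1\rho-\frac1q,\qquad X_n:=((Z^\rho)')^{1/\rho}.
\]
Every such Banach function space $E$ satisfies $E''=E$ (Lorentz--Luxemburg) and $E\cdot E'=L^1$ (Lozanovskii \cite{Loz69}) isometrically.
Hence $Y=Z$, and $\vec X$ is consistent with $(\rho,1)$.
Theorem \ref{thm:lin} is the case $\vec X=(X,X')$, $\vec p=(p,p')$, $\vec t=(p',p)$, where $\fA=\fA_p(X)$ by duality.
\item In the notation of \cite[Theorem 2.6]{Sau25} and its proof, take $X_j=L^{p_{1j}}_{v_{1j}}$, $Z_j=L^{u_{1j}}_{1/w_{1j}}$ and $v_j=v_{1j}/w_{1j}$ in Corollary \ref{cor:prod}.
Consistency follows from the relations between the exponents assumed there.
Under the maximal operator hypothesis of that theorem, \cite[Lemma 2.3]{Sau25} and Proposition \ref{prop:basic}\ref{it:easy} give $\fA_j\le\kappa^{t_{1j}/|\gamma_j|}C_{\kappa j}$.
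Entries with $1/\gamma_j=0$ need no extrapolation.
So that theorem is contained in Corollary \ref{cor:prod} up to constant factors, which we have not tried to optimize.
\end{enumerate}
\end{remark}

The first example shows that the criterion is strictly weaker than the hypotheses of \cite{Nie23,Sau25}.
It also shows that some hypothesis is needed.

\begin{example}\label{ex:max}
Let $\Omega$ be the disjoint union of the sets $\Omega_N=\{o_N,x_{N1},\dots,x_{NN}\}$, $N\ge1$, where $o_N$ has mass $1/N$ and each $x_{Ni}$ has mass $1$.
Let $\calu$ consist of the pairs $\{o_N,x_{Ni}\}$ and the sets $\Omega_1\cup\dots\cup\Omega_N$.
This is a basis in the sense of \cite{Nie23,Sau25}.
The results of those papers extrapolate from $L^2$ to $L^p$ only if $\calm$ is bounded on $L^{\min\{p,p'\}}$.
Testing with $\one_{\{o_N\}}$ gives $\|\calm\|_{L^p\to L^p}\ge N^{2/p-1}/2$, so they apply to no $p\ne2$.

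We claim that, for $1<p<\infty$, extrapolation from $L^2$ to $L^p$ holds exactly when $4/3\le p\le4$.
Since $\fA_2(L^p)=\fA_2(L^{p'})$, we may assume $p\le2$.
The nested sets make a finite contribution to $\fA_2(L^p)$, by Doob's inequality and Proposition \ref{prop:basic}\ref{it:maxgen}.
For the pairs we can treat each $\Omega_N$ separately.
By Minkowski's inequality it suffices to take one function $f_i\ge0$ for each pair.
Put $\xi_i=f_i(o_N)$ and $\eta_i=f_i(x_{Ni})$.
The norm of the input is at least a constant times $N^{-1/p}\|\xi\|_2+\|\eta\|_p$.
The norm of the output is at most
\[
2\|\xi/N+\eta\|_p\le2N^{1/p-3/2}\|\xi\|_2+2\|\eta\|_p.
\]
This gives a bound of order $1+N^{2/p-3/2}$, and $f_i=\one_{\{o_N\}}$ gives the lower bound $N^{2/p-3/2}/2$.
The claim now follows from Theorem \ref{thm:lin}.
\end{example}

The second example shows that the restriction to the diagonal case in Theorem \ref{thm:main}\ref{it:conv} cannot be dropped.
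Off the diagonal, the criterion is exact for forms but only sufficient for operators.

\begin{example}
Let $\Omega=\N\times\{1,2\}$ with counting measure and the basis of sets $U_k=\{k\}\times\{1,2\}$.
Take $n=2$, $v=1$, $\vec p=(1,2)$, $\vec t=(\infty,2)$ and $q=2$.
The spaces $X_1=\ell^1\oplus\ell^{4/3}$ and $X_2=\ell^2\oplus\ell^{4/3}$ are consistent with $(2/3,1)$, and $Y=\ell^2\oplus\ell^4$.
Testing with $f_{1k}=\one_{\{(k,2)\}}$ and $f_{2k}=\one_{\{(k,1)\}}$ for $k\le N$ gives $\fA\gtrsim N^{3/2}/N^{5/4}$.
Thus $\fA=\infty$.

On the other hand, weights that are constant on each $U_k$ have characteristic $1$.
Letting them concentrate on one $U_k$, we see that the hypothesis of Theorem \ref{thm:main}\ref{it:map} implies $\|Tf\|_{\ell^2(U_k)}\le\phi(1)\|Sf\|_{\ell^1(U_k)}$ for all $k$.
Hence $\|Tf\|_Y\lesssim\|Tf\|_2\lesssim\phi(1)\|Sf\|_{X_1}$.
\end{example}

\section{Comparison with the Multilinear Maximal Operator}\label{sec:max}

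In this section $\Omega=\R^d$, the basis consists of all axis-parallel cubes, and all $r_j$ are finite.
Implicit constants depend only on the dimension, the exponents and, where applicable, the consistency constant.
There are $3^d$ dyadic grids such that every cube lies in a cube of comparable measure from one of them \cite{LeN19}.
Upper bounds for $\Lambda$ and for maximal functions therefore reduce to a single dyadic grid.

We use the standard stopping cubes.
Let finitely many dyadic cubes $Q_k$ and functions $F_j\ge0$ with $F_j^{r_j}\in L^1_{\mathrm{loc}}$ be given.
The first stopping cubes are the maximal ones among the $Q_k$.
The children of a stopping cube $P$ are the maximal dyadic cubes $P'\subset P$ with $\av{F_j^{r_j}}_{P'}>2n\av{F_j^{r_j}}_P$ for some $j$.
They are again stopping cubes.
Let $E_P$ be $P$ with its children removed.
The sets $E_P$ are disjoint, and $|E_P|\ge|P|/2$.

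Let $K_P$ be the set of $k$ for which $P$ is the smallest stopping cube containing $Q_k$.
For $g\ge0$, let $\E_Pg$ be the function on $P$ that equals $g$ on $E_P$ and $\av g_{P'}$ on each child $P'$.
Then
\begin{equation}\label{eq:stop}
\E_P(F_j^{r_j})\le2^{d+1}n\av{F_j^{r_j}}_P,\qquad\av{\E_Pg}_{Q_k}=\av g_{Q_k}\quad(k\in K_P).
\end{equation}
In particular $\av{F_j^{r_j}}_{Q_k}\lesssim\av{F_j^{r_j}}_P$ for $k\in K_P$.

For $s_1=\dots=s_n=\infty$ the following lemma is the sharp sparse bound of \cite{Nie19}, whose proof we adapt.
Finite $s_j$ will be needed in Section \ref{sec:mixed}.

\begin{lemma}\label{lem:sparse}
Let $\rho=1$, $t_j<\infty$, $s_j\in[p_j,\infty]$ and $\vec w\in W_1$.
Let $\Theta_{jP}\ge0$ be functions with $\sum_P\Theta_{jP}\le1$, where $P$ runs through the stopping cubes.
Then, with $\beta:=\max_jt_j(1/r_j-1/s_j)$,
\[
\sum_P|P|\prod_j\av{F_j^{r_j}\Theta_{jP}}_P^{1/s_j}\av{F_j^{r_j}}_P^{1/r_j-1/s_j}\lesssim[\vec w]_{\vec t}^\beta\prod_j\|F_jw_j\|_{p_j}.
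\]
\end{lemma}

\begin{proof}
Put $\sigma_j:=w_j^{-t_j}$, $\Phi_j:=F_j^{r_j}/\sigma_j$ and $a_j:=p_j/r_j>1$.
Then $\|\Phi_j\|_{L^{a_j}(\sigma_j\dd x)}^{1/r_j}=\|F_jw_j\|_{p_j}$.
Let $\av\cdot_P^{\sigma_j}$ and $M_j$ denote the average and the dyadic maximal operator for the measure $\sigma_j\dd x$.
The term belonging to $P$ is at most $[\vec w]_{\vec t}\prod_j\sigma_j(P)^{1/p_j}A_{jP}$, where
\[
A_{jP}:=(\av{\Phi_j\Theta_{jP}}_P^{\sigma_j})^{1/s_j}(\av{\Phi_j}_P^{\sigma_j})^{1/r_j-1/s_j}.
\]
Let $\tau:=\sum_j1/t_j$.
Since $\prod_j\sigma_j^{1/t_j}=1$, H\"older's inequality gives $|E_P|^\tau\le\prod_j\sigma_j(E_P)^{1/t_j}$.
So the numbers $D_j:=\sigma_j(P)/\sigma_j(E_P)\ge1$ satisfy $\prod_jD_j^{1/t_j}\le2^\tau[\vec w]_{\vec t}$.
As $1/p_j-1/s_j\le(\beta-1)/t_j$, it follows that $\prod_jD_j^{1/p_j-1/s_j}\lesssim[\vec w]_{\vec t}^{\beta-1}$.
The term belonging to $P$ is therefore bounded by a constant times
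\[
[\vec w]_{\vec t}^\beta\prod_j\sigma_j(P)^{1/s_j}\sigma_j(E_P)^{1/p_j-1/s_j}A_{jP}.
\]
If $p_j=\infty$, the $j$-th factor is at most $\|F_jw_j\|_\infty$.
Otherwise we use the identity $\frac1{r_j}-\frac1{s_j}=\frac{a_j-1}{s_j}+a_j(\frac1{p_j}-\frac1{s_j})$ and $\Phi_j\le M_j\Phi_j$ to bound it by
\[
\Big(\int\Theta_{jP}(M_j\Phi_j)^{a_j}\sigma_j\dd x\Big)^{1/s_j}\Big(\int_{E_P}(M_j\Phi_j)^{a_j}\sigma_j\dd x\Big)^{1/p_j-1/s_j}.
\]
These exponents add up to $\sum_j1/p_j=1$, so we may sum over $P$ by H\"older's inequality.
Doob's inequality $\|M_j\|_{L^{a_j}(\sigma_j\dd x)\to L^{a_j}(\sigma_j\dd x)}\le a_j'$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:cubes}
Let $\fM$ be the norm of $\calm_{\vec r}\vec F:=\sup_Q\one_Q\prod_{j\in J}\av{F_j}_{r_j,Q}$ as a map from $X_1\times\dots\times X_n$ to $L^\rho$.
Then $\fA\lesssim\fM$.
If $\vec X$ is consistent with $(\rho,1)$ and all $t_j$ are finite, then also $\fM\lesssim\fA^{\max_jt_j/r_j}$.
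\end{theorem}

\begin{proof}
We may assume $\rho=1$ and work in one dyadic grid.
Take a test family of bounded functions, with cubes $Q_k$, and form the stopping cubes for the $F_j$.
By \eqref{eq:theta}, \eqref{eq:stop} and H\"older's inequality,
\begin{align*}
\sum_{k\in K_P}|Q_k|\prod_j\av{f_{jk}}_{r_j,Q_k}
&\lesssim\sum_{k\in K_P}\prod_j\Big(\int_PF_j^{r_j}\theta_{jk}\dd x\Big)^{1/p_j}\av{F_j^{r_j}}_P^{1/t_j}\\
&\le|P|\prod_j\av{F_j}_{r_j,P}\le2\int_{E_P}\calm_{\vec r}\vec F\dd x.
\end{align*}
Summing over $P$ gives $\fA\lesssim\fM$.

Conversely, let $\fA<\infty$ and $0\le F_j\in X_j$, and take $\vec w\in W_1$ from Lemma \ref{lem:key}.
Then $F_j^{r_j}\in L^1_{\mathrm{loc}}$ by \eqref{eq:holder}.
By \eqref{eq:stop}, the maximal function over finitely many dyadic cubes is at most a constant times $\sum_P\one_P\prod_j\av{F_j}_{r_j,P}$.
Now apply Lemma \ref{lem:sparse} with $s_j=\infty$ and monotone convergence.
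\end{proof}

\begin{remark}
\begin{enumerate}
\item For Banach function spaces $X_1,\dots,X_m$, the choice $\rho=1/m$ in Remark \ref{rem:settings}\ref{it:diag} turns $\fM$ into the quantity $\mathcal N_{\vec{\mathbb X}}^m$ of \cite[Theorem 1.1]{Cao26}.
Theorems \ref{thm:main} and \ref{thm:cubes} thus contain that result up to constants.
They extend it to quasi-Banach spaces, to $r_j<1$, and to the off-diagonal two-weight setting.
The second half of Theorem \ref{thm:cubes} shows that, for cubes and finite $t_j$, the condition $\fM<\infty$ is necessary in the one-weight case.
In the full-range Banach case this also follows from \cite[Theorem 1.4]{Cao26}.
\item The two constants are not comparable.
For $\vec X=(L^2_w,L^2_{1/w})$ and $\vec p=\vec t=(2,2)$ we have $\fA=[w]_2$, whereas $\fM$ can be of order $[w]_2^2$, see \cite{Nie19}.
\end{enumerate}
\end{remark}

\section{Sharp Multilinear Mixed-Norm Extrapolation}\label{sec:mixed}

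Let $\R^d=\R^{d_1}\times\dots\times\R^{d_\ell}$.
The basis $\calu$ is either the family of all cubes or the family of all rectangles $Q_1\times\dots\times Q_\ell$ with cubes $Q_i\subset\R^{d_i}$.
Characteristics of weights on $\R^{d_i}$ always refer to cubes.
For $\mathbf p_j=(p_{1j},\dots,p_{\ell j})$ and weights $w_{ij}$ on $\R^{d_i}$, the norm of $L^{\mathbf p_j}_{\mathbf w_j}$ is obtained by taking the $L^{p_{ij}}_{w_{ij}}$-norm in $x_i$ successively for $i=1,\dots,\ell$.

\begin{theorem}\label{thm:mixed}
For $i=0,\dots,\ell$ let $\vec p_i,\vec t_i\in(0,\infty]^n$ be such that
\[
\sum_{j\in J}\frac1{p_{ij}}=\frac1\rho>0\qquad\text{and}\qquad\frac1{p_{ij}}+\frac1{t_{ij}}=\frac1{r_j}
\]
do not depend on $i$.
For $i\ge1$, assume $t_{ij}<\infty$, and let $\vec w_i$ be weights on $\R^{d_i}$ with $\prod_jw_{ij}=1$ and $[\vec w_i]_{\vec t_i}<\infty$.
Then the spaces $X_j:=L^{\mathbf p_j}_{\mathbf w_j}$ are consistent with $(\rho,1)$, with $c$ depending only on the exponents, and
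\begin{equation}\label{eq:mixed}
\fA_{\vec p_0,\vec t_0}(\vec X)\lesssim\prod_{i=1}^\ell[\vec w_i]_{\vec t_i}^{\beta_i},\qquad\beta_i:=\max_{0\le i'\le i}\ \max_{j\in J}\ \frac{t_{ij}}{t_{i'j}}.
\end{equation}
For either basis, no $\beta_i$ can be replaced by a smaller number.
\end{theorem}

\begin{proof}
\emph{Step 1: Consistency.}
Only the factorization needs proof.
Let $g\ge0$ with $\|g\|_\rho=1$.
Put $G_0:=g$, and let $G_i$ be the $L^\rho$-norm of $G_{i-1}$ in $x_i$, so that $G_\ell=1$.
Define $g_j:=\prod_iw_{ij}^{-1}(G_{i-1}/G_i)^{\rho/p_{ij}}$ on $\{g>0\}$, and $g_j:=0$ elsewhere.
Then $\prod_jg_j=g$, and integrating one variable at a time gives $\|g_j\|_{X_j}\le1$.

\medskip
\emph{Step 2: Reduction to finite exponents.}
Define $1/\tilde p_{ij}:=1/p_{ij}+1$, $1/\tilde r_j:=1/r_j+1$ and $1/\tilde\rho:=1/\rho+n$.
Keep the $t_{ij}$ and the weights, and mark the resulting objects by a tilde.
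We claim that $\fA\le\tilde\fA$.

Take a test family of bounded functions, and put $\alpha_k:=|U_k|^{1/\rho}\prod_j\av{f_{jk}}_{r_j,U_k}$.
We may assume $\alpha_k>0$ and $\Lambda^\rho=\sum_k\alpha_k^\rho=1$.
Let
\[
h_{jk}:=\alpha_k^\rho\,f_{jk}^{r_j}\one_{U_k}\Big/\int_{U_k}f_{jk}^{r_j}\dd x.
\]
Then $\sum_k\|h_{jk}\|_1=1$ and $\av{f_{jk}h_{jk}}_{\tilde r_j,U_k}=\alpha_k^\rho|U_k|^{-1}\av{f_{jk}}_{r_j,U_k}$.
So the test family $(f_{jk}h_{jk})$ has $\tilde\Lambda^{\tilde\rho}=\sum_k\alpha_k^{(1+n\rho)\tilde\rho}=1$.
By H\"older's inequality, $\|\tilde F_j\|_{\tilde X_j}\le\|F_j\|_{X_j}$.
This proves the claim.

In proving \eqref{eq:mixed} we may therefore assume that all $p_{ij}$ are finite and, after rescaling, that $\rho=1$.
It suffices to treat rectangles.

\medskip
\emph{Step 3: Induction on the number of variables.}
Let $Y_{0j}:=\ell^{p_{0j}}$ and $Y_{ij}:=L^{p_{ij}}_{w_{ij}}(\R^{d_i};Y_{i-1,j})$, understood as iterated norms.
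Let $C_i$ be the least constant in
\[
\sum_k|U_k|\prod_j\av{f_{jk}}_{r_j,U_k}\le C_i\prod_j\|(f_{jk})_k\|_{Y_{ij}}
\]
for finitely many rectangles $U_k$ and nonnegative functions $f_{jk}$ in the first $i$ variables.
For $i=0$ this is H\"older's inequality for sequences, so $C_0=1$.
We show that $C_i\lesssim[\vec w_i]_{\vec t_i}^{\beta_i}C_{i-1}$.

Fix $i$ and write $x=x_i$, $p_j=p_{ij}$, $Y_j=Y_{i-1,j}$ and $s_j:=\max_{0\le i'\le i}p_{i'j}$.
For cubes $Q_k\subset\R^{d_i}$ we have the unweighted inequality
\begin{equation}\label{eq:stein}
\big\|(\av{g_k}_{r_j,Q_k}\one_{Q_k})_k\big\|_{L^{p_j}(\R^{d_i};Y_j)}\lesssim\|(g_k)_k\|_{L^{p_j}(\R^{d_i};Y_j)},
\end{equation}
where the averages are taken in $x$.
This is classical, and we recall the argument.
The weights in $Y_j$ do not depend on $x$ and can be absorbed into $g_k$.
After taking $r_j$-th powers, the averages are linear and the exponents are $a_{i'}:=p_{i'j}/r_j$, with $a_0\in[1,\infty)$ and $a_1,\dots,a_i\in(1,\infty)$.
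The averaging map is bounded on $L^{a_0}_u(\R^{d_i};\ell^{a_0})$ with constant $[u]_{a_0}$.
Rubio de Francia's theorem \cite{Duo11} transfers such a bound from one exponent in $[1,\infty)$ to any exponent in $(1,\infty)$, for all Muckenhoupt weights.
Applying it $i$ times, with Fubini's theorem in between, gives \eqref{eq:stein}.

Now write $U_k=U_k'\times Q_k$ with $Q_k\subset\R^{d_i}$.
We may assume that the $Q_k$ belong to one dyadic grid.
Let $H_j(x):=\|(f_{jk}(\cdot,x))_k\|_{Y_j}$, and assume $\|H_jw_{ij}\|_{p_j}<\infty$.
Then $H_j^{r_j}$ is locally integrable, and we form the stopping cubes $P$ for $(Q_k)$ and $(H_j)$.
Define $\Theta_{jP}\geq0$ by
\[
\|(f_{jk}(\cdot,x))_{k\in K_P}\|_{Y_j}=H_j(x)\,\Theta_{jP}(x)^{1/s_j},
\]
with $\Theta_{jP}=0$ where $H_j=0$.
The sets $K_P$ are disjoint, and all exponents of $Y_j$ are at most $s_j$.
Hence Minkowski's inequality gives $\sum_P\Theta_{jP}\le1$.

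Fix $P$.
For $k\in K_P$ let $g_{jk}:=(\E_Pf_{jk}^{r_j})^{1/r_j}$, with $\E_P$ acting in $x$, and put $g_j:=(g_{jk})_{k\in K_P}$.
By \eqref{eq:stop}, $f_{jk}$ and $g_{jk}$ have the same $r_j$-average over $Q_k$.
We apply the definition of $C_{i-1}$ for each fixed $x$, then H\"older's inequality and \eqref{eq:stein}:
\begin{align*}
\Lambda_P:=\sum_{k\in K_P}|U_k|\prod_j\av{f_{jk}}_{r_j,U_k}
&=\int_P\sum_{k\in K_P}|U_k'|\prod_j\big\langle\av{g_{jk}}_{r_j,Q_k}\one_{Q_k}(x)\big\rangle_{r_j,U_k'}\dd x\\
&\le C_{i-1}\int_P\prod_j\big\|(\av{g_{jk}}_{r_j,Q_k}\one_{Q_k}(x))_{k\in K_P}\big\|_{Y_j}\dd x\\
&\lesssim C_{i-1}\prod_j\|g_j\|_{L^{p_j}(P;Y_j)}.
\end{align*}
All exponents of $Y_j$ are at least $r_j$.
So Minkowski's inequality, H\"older's inequality and \eqref{eq:stop} give, pointwise on $P$,
\[
\|g_j\|_{Y_j}\le\big(\E_P(H_j^{r_j}\Theta_{jP}^{r_j/s_j})\big)^{1/r_j}\lesssim\big(\E_P(H_j^{r_j}\Theta_{jP})\big)^{1/s_j}\av{H_j^{r_j}}_P^{1/r_j-1/s_j}.
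\]
Since $p_j\le s_j$, the normalized $L^{p_j}(P)$-norm is at most the normalized $L^{s_j}(P)$-norm.
Therefore
\[
\Lambda_P\lesssim C_{i-1}|P|\prod_j\av{H_j^{r_j}\Theta_{jP}}_P^{1/s_j}\av{H_j^{r_j}}_P^{1/r_j-1/s_j}.
\]
We sum over $P$ by Lemma \ref{lem:sparse}.
The resulting power of $[\vec w_i]_{\vec t_i}$ is $\max_jt_{ij}(1/r_j-1/s_j)=\beta_i$.
This proves \eqref{eq:mixed}.

\medskip
\emph{Step 4: Optimality.}
We return to the original exponents, and it suffices to treat cubes.
Since $\sum_j1/t_{ij}=\sum_j1/t_{0j}$, we have $\max_jt_{ij}/t_{0j}\ge1$.
So the maximum defining $\beta_i$ is attained for some $i'<i$.
By symmetry we may assume that it is attained for $j=1$.

Write $D=d_i$ and $x=x_i$.
For $N\ge2$ put $\delta:=D(1-1/N)$.
Take $w_{i1}=|x|^{\delta/t_{i1}}$ and $w_{i2}=w_{i1}^{-1}$, and let all other weights be $1$.
The elementary bound $\av{|x|^{-\delta}}_Q\lesssim N\inf_Q|x|^{-\delta}$ gives $[\vec w_i]_{\vec t_i}\lesssim N^{1/t_{i1}}$.
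For $a=1,\dots,N$ let $Q_a:=[0,2^{-a})^D$ and
\[
\psi_{1a}:=|x|^{-\delta/r_1}\one_{[0,1)^D},\qquad\psi_{ja}:=|Q_a|^{-1/p_{ij}}w_{ij}^{-1}\one_{Q_a\setminus Q_{a+1}}\quad(j\ge2).
\]
Direct integration gives
\[
|Q_a|^{1/\rho}\prod_j\av{\psi_{ja}}_{r_j,Q_a}\gtrsim N^{1/r_1}|Q_a|^{1/(Np_{i1})}\gtrsim N^{1/r_1}.
\]
Moreover, the $L^{p_{ij}}_{w_{ij}}$-norm of $\|(\psi_{ja})_a\|_{\ell^{p_{i'j}}}$ is $\lesssim N^{1/p_{i'1}+1/p_{i1}}$ for $j=1$.
For $j\ge2$ it is $\lesssim N^{1/p_{ij}}$, because the supports are disjoint.

If $i'=0$, let $B_a$ be the unit cube $[0,1)^{d-D}$ in the variables other than $x_i$.
If $i'\ge1$, let $B_a$ be its translate by $a$ units in a coordinate direction of $\R^{d_{i'}}$.
Partition $B_a$ into cubes $B_{ab}$ of side length $2^{-a}$.
Consider the test family indexed by $(a,b)$, with cubes $Q_a\times B_{ab}$ and functions $\psi_{ja}\otimes\one_{B_{ab}}$.
It has $\Lambda\gtrsim N^{1/\rho+1/r_1}$.
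In both cases, $\|F_j\|_{X_j}$ equals the $L^{p_{ij}}_{w_{ij}}$-norm of $\|(\psi_{ja})_a\|_{\ell^{p_{i'j}}}$.
Hence $\prod_j\|F_j\|_{X_j}\lesssim N^{1/\rho+1/p_{i'1}}$, and
\[
\fA_{\vec p_0,\vec t_0}(\vec X)\gtrsim N^{1/r_1-1/p_{i'1}}=N^{1/t_{i'1}}.
\]
Letting $N\to\infty$, we see that the power of $[\vec w_i]_{\vec t_i}$ in \eqref{eq:mixed} must be at least $t_{i1}/t_{i'1}=\beta_i$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By Theorem \ref{thm:main}, a weighted bound $\phi([\vec w]_{\vec t_0})$ extrapolates to the mixed-norm bound $C\phi(C\prod_i[\vec w_i]_{\vec t_i}^{\beta_i})$.
By part \ref{it:conv} of that theorem, the powers $\beta_i$ are optimal for forms, and for operators in the diagonal case.
For $\ell=1$ we recover the exponent of \cite[Theorem 2.2]{Nie19}.
Qualitative mixed-norm estimates can already be obtained by iterated extrapolation, see \cite{LMMOV21}.
\item For $n=2$, the iteration in \cite[Remark 3.5]{Sau25} gives the powers
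\[
b_i=\prod_{i'=1}^i\max_j\frac{t_{i'j}}{t_{i'-1,j}}\ \ge\ \beta_i.
\]
By Corollary \ref{cor:prod}, over $\R^d$ they can be replaced by $\beta_i$ in each entry of the product classes.
For instance, consider linear full-range extrapolation from $L^2$ to the mixed-norm space with exponents $(4,2,4,2,\dots)$.
Then $b_{2i}=3^i$, whereas $\beta_{2i}=3/2$ and $\beta_{2i+1}=2$.
We do not know whether this improvement persists for all the abstract bases allowed in \cite[Remark 3.5]{Sau25}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AuM07} P.~Auscher and J.~M.~Martell. Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I. \emph{Adv. Math.} 212 (2007).
\bibitem{Cao26} M.~Cao. Multilinear extrapolation on Banach function spaces. arXiv:2610.35364, 2026.
\bibitem{CrM18} D.~Cruz-Uribe and J.~M.~Martell. Limited range multilinear extrapolation with applications to the bilinear Hilbert transform. \emph{Math. Ann.} 371 (2018).
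\bibitem{Duo11} J.~Duoandikoetxea. Extrapolation of weights revisited: new proofs and sharp bounds. \emph{J. Funct. Anal.} 260 (2011).
\bibitem{GaR85} J.~Garc\'ia-Cuerva and J.~L.~Rubio de Francia. \emph{Weighted Norm Inequalities and Related Topics}. North-Holland, 1985.
\bibitem{GrM04} L.~Grafakos and J.~M.~Martell. Extrapolation of weighted norm inequalities for multivariable operators and applications. \emph{J. Geom. Anal.} 14 (2004).
\bibitem{HMS88} E.~Harboure, R.~Mac\'ias and C.~Segovia. Extrapolation results for classes of weights. \emph{Amer. J. Math.} 110 (1988).
\bibitem{KLW23} N.~J.~Kalton, E.~Lorist and L.~Weis. Euclidean structures and operator theory in Banach spaces. \emph{Mem. Amer. Math. Soc.} 288 (2023).
\bibitem{LeN19} A.~K.~Lerner and F.~Nazarov. Intuitive dyadic calculus: the basics. \emph{Expo. Math.} 37 (2019).
\bibitem{LOPTT09} A.~K.~Lerner, S.~Ombrosi, C.~P\'erez, R.~H.~Torres and R.~Trujillo-Gonz\'alez. New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory. \emph{Adv. Math.} 220 (2009).
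\bibitem{LMMOV21} K.~Li, J.~M.~Martell, H.~Martikainen, S.~Ombrosi and E.~Vuorinen. End-point estimates, extrapolation for multilinear Muckenhoupt classes, and applications. \emph{Trans. Amer. Math. Soc.} 374 (2021).
\bibitem{LMO20} K.~Li, J.~M.~Martell and S.~Ombrosi. Extrapolation for multilinear Muckenhoupt classes and applications. \emph{Adv. Math.} 373 (2020).
\bibitem{Loz69} G.~Ya.~Lozanovskii. Certain Banach lattices. \emph{Sibirsk. Mat. Zh.} 10 (1969).
\bibitem{Mau74} B.~Maurey. Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. \emph{Ast\'erisque} 11 (1974).
\bibitem{Nie19} Z.~Nieraeth. Quantitative estimates and extrapolation for multilinear weight classes. \emph{Math. Ann.} 375 (2019).
\bibitem{Nie23} Z.~Nieraeth. Extrapolation in general quasi-Banach function spaces. \emph{J. Funct. Anal.} 285 (2023).
\bibitem{Nie24} Z.~Nieraeth. The Muckenhoupt condition. arXiv:2405.20907, 2024.
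\bibitem{Rub84} J.~L.~Rubio de Francia. Factorization theory and $A_p$ weights. \emph{Amer. J. Math.} 106 (1984).
\bibitem{Rut14} D.~V.~Rutsky. $A_1$-regularity and boundedness of Calder\'on--Zygmund operators. \emph{Studia Math.} 221 (2014).
\bibitem{Sau25} J.~Sauer. Limited-range multilinear off-diagonal extrapolation and weighted transference principle. arXiv:2511.02139, 2025.
\bibitem{YoH52} K.~Yosida and E.~Hewitt. Finitely additive measures. \emph{Trans. Amer. Math. Soc.} 72 (1952).
\end{thebibliography}

\end{document}
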